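# Pointwise gradient bounds for the Neumann problem beyond convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya proved that solutions of the Neumann problem for the Poisson equation in a convex domain are Lipschitz if the datum is in $L^q$, $q>n$. We prove a pointwise gradient estimate for the Neumann $p$-Laplacian in an arbitrary Lipschitz domain, for all $1<p<\infty$ and $n\ge2$. The datum enters through its Riesz potential. The geometry enters through the exponential of a Dini integral of the distance, in volume, from the domain to convex sets. Global Lipschitz regularity follows for data in $L^{n,1}$ under a one-sided Dini condition on the boundary. For $p=2$ we show that the Dini condition and the exponential dependence are sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, $n\ge2$. Fix $L,R_0$ such that, for every $x\in\Omega$, the set $\Omega$ coincides in $B_{R_0}(x)$ with a rotated epigraph of an $L$-Lipschitz function. Let $1<p<\infty$ and $A(z)=|z|^{p-2}z$. We consider $u\in W^{1,p}(\Omega)$ satisfying
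$$\int_\Omega A(\nabla u)\cdot\nabla\varphi\,dx=\int\varphi\,d\mu\qquad\text{for all }\varphi\in C^\infty(\mathbb R^n),\tag{1}$$
where $\mu$ is a finite signed measure on $\overline\Omega$. For $\mu=f\,dx$ this is the problem $-\Delta_pu=f$, $\partial_\nu u=0$.

### Known results

- Maz'ya [17] proved $\nabla u\in L^\infty$ for $p=2$, convex $\Omega$ and $f\in L^q$, $q>n$. Wang and Yan [19] obtained pointwise gradient bounds for the heat kernel and Green function in this linear, convex setting.
- Cianchi and Maz'ya [6] proved $\|\nabla u\|_\infty^{p-1}\le C\|f\|_{L^{n,1}}$ for all $p$ and $n\ge3$, if $\Omega$ is convex or $\partial\Omega\in W^2L^{n-1,1}$. Antonini and Cianchi [2] extended this to anisotropic operators. For $n=2$ they use a smaller space than $L^{2,1}$ and leave its optimality open.
- For linear equations, Dong, Lee and Kim [9] proved $C^1$ regularity in $C^{1,\mathrm{Dini}}$ domains. For the Laplacian on cones with smooth cross-section there is a spectral criterion [3].
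- Interior Riesz potential bounds for $\nabla u$ are due to Duzaar–Mingione [11], Kuusi–Mingione [15], Dong–Zhu [10] and Nguyen–Phuc [18]. The boundary versions in [10, 20] concern the Dirichlet problem in $C^1$ domains with two-sided Dini conditions. For $p>2$, [20] uses the larger Wolff potential.

### New results

Define the *convexity defect* and its Dini integral by
$$\beta(x,r)=\min_{K\text{ convex}}\frac{|(\Omega\,\triangle\,K)\cap B_r(x)|}{r^n},\qquad J_R(x)=\int_0^R\beta(x,r)\frac{dr}r .$$
The minimum exists by Blaschke's selection theorem. We write $\langle g\rangle_S$ for the mean of $g$ over $S$.

**Theorem 1.** *There is $C=C(n,p,L)$ with the following property. If $u$ solves (1), $0<R\le R_0$, and $x\in\Omega$ is an $L^p$-Lebesgue point of $\nabla u$, then*
$$|\nabla u(x)|^{p-1}\le Ce^{CJ_R(x)}\left(\frac{|\mu|(\overline\Omega)}{R^{n-1}}+\int_0^R\frac{|\mu|(B_r(x))}{r^{n-1}}\frac{dr}r\right).\tag{2}$$
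*The first term in parentheses may be replaced by $\langle|\nabla u|^p\rangle_{\Omega\cap B_R(x)}^{(p-1)/p}$. In that version, (1) is needed only for $\varphi\in C_c^\infty(B_R(x))$.*

Call $\Omega$ *Dini-convex* if $\sup_{x\in\Omega}J_{R_0}(x)<\infty$. No smallness is required. Fubini's theorem and the inclusion $|y|^{1-n}\in L^{n/(n-1),\infty}$ give:

**Corollary 2.** *Let $\Omega$ be Dini-convex, $n\ge2$ and $1<p<\infty$. Then, with $C=C(p,\Omega)$,*
$$|\nabla u(x)|^{p-1}\le C\int_{\overline\Omega}\frac{d|\mu|(y)}{|x-y|^{n-1}}\quad\text{for a.e. }x\in\Omega.$$
*If $\mu=f\,dx$, then $\|\nabla u\|_{L^\infty(\Omega)}^{p-1}\le C\|f\|_{L^{n,1}(\Omega)}$.*

Convex domains have $J_R=0$. There are many other examples.

**Proposition 3.** *A bounded Lipschitz domain is Dini-convex in each of the following cases.*

*(a) (Exterior Dini condition.) There is a nondecreasing $\omega\ge0$ with $\int_0^1\omega(r)\,dr/r<\infty$, and for each $y\in\partial\Omega$ a unit vector $\nu_y$, such that*
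$$(z-y)\cdot\nu_y\le|z-y|\,\omega(|z-y|)\qquad\text{for all }z\in\Omega.\tag{3}$$

*(b) Locally, $\Omega$ is the epigraph of $\Gamma_1+\Gamma_2$, where $\Gamma_1$ is convex and*
$$\sup_{x'}\int_0^1\big\langle|\nabla\Gamma_2-\langle\nabla\Gamma_2\rangle_{B'_r(x')}|\big\rangle_{B'_r(x')}\frac{dr}r<\infty.$$
*Here $B'_r$ denotes a ball in $\mathbb R^{n-1}$. The condition holds if $n\ge3$ and $\nabla^2\Gamma_2\in L^{n-1,1}$.*

*(c) $\Omega$ is a finite intersection of Dini-convex domains.*

**Proposition 4 (sharpness).** *Let $p=2$ and $n\ge2$.*

*(a) Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(r)\,dr/r=\infty$. There is a bounded Lipschitz domain satisfying (3) with $C\omega$, and $\beta(x,r)\le C\omega(r)$, in which a solution with bounded smooth $f$ has unbounded gradient.*

*(b) The factor $e^{CJ_R(x)}$ in (2) cannot be replaced by a nondecreasing subexponential function of $J_R(x)$.*

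To my knowledge, the following are new.

1. Estimate (2) in general Lipschitz domains, and Lipschitz regularity under the one-sided condition (3), even for the Laplacian. The Dini-convex class contains the convex, $W^2L^{n-1,1}$ and $C^{1,\mathrm{Dini}}$ classes.
2. For $p\ne2$, the Riesz potential bound up to the boundary, even in convex domains.
3. For $p\neq2$ and $n=2$, the global $L^{2,1}$ estimate in convex domains.

We treat only the scalar $p$-Laplacian, whereas several cited papers allow more general operators. Our constants depend on the Lipschitz character of $\Omega$.

### Method

The usual proofs of potential estimates rely on $C^{1,\alpha}$ decay, which fails at the boundary of a general convex domain. We instead track the *supremum* of the gradient of a convex comparison problem from one scale to the next. Changing the domain produces an error linear in $\beta$, plus a small multiple of the squared oscillation of the gradient. The supremum decreases by a fixed multiple of that squared oscillation, and this absorbs the second error.

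Several ingredients are borrowed. The boundary Bernstein argument is used in [17, 4], and comparison with convex domains in [14]. Weak type estimates with exponents below one are used as in [8]. The truncation technique comes from [5], and the exit-time argument is in the spirit of [15].

## 2. Notation and quoted results

Balls are centred at $0$ unless indicated otherwise, and $\Omega_r=\Omega\cap B_r$. In Sections 2–5, $\Omega=\{y_n>\Gamma(y')\}$, where $\Gamma$ is $L$-Lipschitz and $0\in\Omega$. Thus $|\Omega_r|\ge c_0r^n$. Constants $c,C$ depend only on $n,p,L$ unless stated otherwise. Suprema are essential suprema. We rescale by $h\mapsto h(r\,\cdot)/r$.

Put $V(z)=|z|^{(p-2)/2}z$, so that $|V(z)|^2=|z|^p$. We use the standard inequalities
$$(A(z_1)-A(z_2))\cdot(z_1-z_2)\simeq|V(z_1)-V(z_2)|^2\simeq(|z_1|+|z_2|)^{p-2}|z_1-z_2|^2,\tag{4}$$
$$|z_1-z_2|^p\le C|V(z_1)-V(z_2)|^2+C|z_1|^p.\tag{5}$$
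The quantities in (4) are also comparable to $\frac1p|z_1|^p-\frac1p|z_2|^p-A(z_2)\cdot(z_1-z_2)$.

Call $h\in W^{1,p}(U\cap B_r)$ *N-harmonic in $U\cap B_r$* if $\int_UA(\nabla h)\cdot\nabla\varphi=0$ for all Lipschitz $\varphi$ with compact support in $B_r$. Set
$$a(h,r)=\langle|\nabla h|^p\rangle_{\Omega_r}^{1/p},\qquad E(h,r)=\min_{\zeta\in\mathbb R^n}\langle|V(\nabla h)-\zeta|^2\rangle_{\Omega_r}\le a(h,r)^p .$$

Let $P(y)=(y',\Gamma(y')+|y_n-\Gamma(y')|)$ and $\rho_0=1/(2+4L)$. The map $P$ is $(1+2L)$-Lipschitz and fixes $0$. It is measure preserving and bi-Lipschitz on each side of $\partial\Omega$. For $h$ on $\Omega_1$, put $\tilde h=h\circ P$ on $B_{2\rho_0}$.

If $h$ is N-harmonic in $\Omega_1$, then $\tilde h$ locally minimizes $\int|(DP)^{-T}\nabla\tilde h|^p$. Indeed, on each side of $\partial\Omega$, a variation of $\tilde h$ corresponds to an admissible variation of $h$. So the following interior results apply [13, Chapters 6 and 7].

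**(F1)** There is $\sigma>0$ such that, for $B_{2\rho}(y)\subset B_{2\rho_0}$, $q>0$ and $m\in\mathbb R$,
$$\langle|\nabla\tilde h|^{p(1+\sigma)}\rangle_{B_\rho(y)}\le C\langle|\nabla\tilde h|^p\rangle_{B_{2\rho}(y)}^{1+\sigma},\qquad \sup_{B_\rho(y)}|\tilde h-m|\le C_q\langle|\tilde h-m|^q\rangle_{B_{2\rho}(y)}^{1/q}.$$

We need three more results.

**(F2)** [7] There is $\alpha=\alpha(n,p)\in(0,1)$ such that every $p$-harmonic $h$ in $B_d(y)$ satisfies, on $B_{d/2}(y)$,
$$d\,\|\nabla h\|_\infty+d^{1+\alpha}[\nabla h]_{C^\alpha}\le C\operatorname{osc}_{B_d(y)}h.$$
We fix $\gamma=\alpha/(4n)$.

**(F3)** Let $D$ be open and convex with $|D\cap B_1|\ge\kappa$. Let $b$ be a bounded, uniformly elliptic matrix field. Suppose that $W$ is Lipschitz on $D\cap B_7$ and $\int_Db\nabla W\cdot\nabla\varphi\le0$ for $0\le\varphi\in C_c^\infty(B_7)$. For $1\le s<t\le6$, $q>0$ and $\lambda\in\mathbb R$,
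$$\sup_{D\cap B_s}W\le\lambda+C\|(W-\lambda)_+\|_{L^q(D\cap B_t)}.$$
If $Z=\lambda-W\ge0$ in $D\cap B_3$, then $\|Z\|_{L^{1+1/n}(D\cap B_2)}\le C\inf_{D\cap B_1}Z$. The constants depend on $n,\kappa,q,s,t$ and the ellipticity.

These are the local maximum principle and the weak Harnack inequality [12, Theorems 8.17 and 8.18; 13, Chapter 7]. They reduce to the interior statements by bi-Lipschitz flattening, even reflection and a chain of balls, since $\kappa$ controls the Lipschitz character of $D\cap B_s$ for $1\le s\le 7$.

**(F4)** (Maz'ya [17].) Let $D\subset B_1$ be open and convex with $|D|\ge\kappa$. If $g\in L^\infty(D)$ has mean zero, the Neumann solution of $-\Delta\varphi=g$ satisfies $\|\nabla\varphi\|_\infty\le C(n,\kappa)\|g\|_\infty$.

## 3. Two estimates in convex domains

**Lemma 5.** *Let $D$ be bounded, open and convex with $|D\cap B_1|\ge\kappa$. Let $v\in W^{1,p}(D)$ be N-harmonic in $D\cap B_8$, and put $M(s)=\sup_{D\cap B_s}|\nabla v|^p$. With $C=C(n,p,\kappa)$:*

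*(i) $M(5)\le C\int_D|\nabla v|^p$.*

*(ii) $M(4)\le\lambda+C\|(|\nabla v|^p-\lambda)_+\|_{L^\gamma(D\cap B_5)}$ for every $\lambda\ge0$.*

*(iii) $\int_{D\cap B_1}|V(\nabla v)-\langle V(\nabla v)\rangle_{D\cap B_1}|^2\le C\,(M(4)-M(1))$.*

*Proof.* Choose smooth bounded convex sets $D_j\supset D$ with $|D_j\setminus D|\to0$. Let $v_j$ minimize
$$\frac1p\int_{D_j}(j^{-2}+|\nabla w|^2)^{p/2}-\int_DA(\nabla v)\cdot\nabla w$$
over $W^{1,p}(D_j)$. Comparing $v_j$ with a fixed Sobolev extension of $v$ and using the remark after (5), we get
$$\int_D|V(\nabla v_j)-V(\nabla v)|^2+\int_{D_j\setminus D}|\nabla v_j|^p\to0.$$
Put $s_j=(j^{-2}+|\nabla v_j|^2)^{1/2}$, $W_j=s_j^p$ and $V_j=s_j^{(p-2)/2}\nabla v_j$. Then $W_j1_{D_j}\to|\nabla v|^p1_D$ in $L^1(\mathbb R^n)$, and $V_j\to V(\nabla v)$ in $L^2(D)$.

Since $v$ is N-harmonic, $\operatorname{div}(s_j^{p-2}\nabla v_j)=0$ in $D_j\cap B_8$, with zero Neumann data on $\partial D_j\cap B_8$. Solutions of this problem are $C^{1,\alpha'}$ up to the smooth boundary ([16]; [1, Theorem 1.3]). The equation is nondegenerate, so $v_j$ is smooth in $\overline{D_j}\cap B_8$ by Schauder theory.

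Let $b=I+(p-2)s_j^{-2}\nabla v_j\otimes\nabla v_j$. Its eigenvalues lie between $1$ and $p-1$. Differentiating the equation gives $\operatorname{div}(s_j^{p-2}b\nabla\partial_iv_j)=0$. Hence
$$\operatorname{div}(b\nabla W_j)=p\,s_j^{p-2}\sum_ib\nabla\partial_iv_j\cdot\nabla\partial_iv_j\ge c|\nabla V_j|^2.$$
On $\partial D_j\cap B_8$ we have $b\nu=\nu$. Tangential differentiation of $\nabla v_j\cdot\nu=0$ gives
$$\partial_\nu W_j=-p\,s_j^{p-2}\,(D\nu\,\nabla v_j)\cdot\nabla v_j\le0$$
by convexity. Therefore
$$\int_{D_j}b\nabla W_j\cdot\nabla\varphi+c\int_{D_j}|\nabla V_j|^2\varphi\le0\tag{6}$$
for Lipschitz $\varphi\ge0$ with compact support in $B_8$. Applying (F3) to $W_j$ and letting $j\to\infty$ proves (i) and (ii). Taking $s=3$, $t=4$ and $\lambda=M(4)$ in (F3) also gives
$$\limsup_j\ \sup_{D_j\cap B_3}W_j\le M(4).\tag{7}$$

For (iii), let $Z=\tau+\sup_{D_j\cap B_3}W_j-W_j$ with $\tau>0$. In the next two displays, all balls are intersected with $D_j$. Testing (6) with $\chi^2Z^{-1/n}$, where $\chi$ is a cutoff, gives
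$$\int_{B_{3/2}}Z^{-1-1/n}|\nabla Z|^2\le C\int_{B_2}Z^{1-1/n}.$$
Now test (6) with a cutoff, and use Cauchy–Schwarz and the weak Harnack inequality:
$$\int_{B_1}|\nabla V_j|^2\le C\int_{B_{3/2}}|\nabla Z|\le C\Big(\int_{B_2}Z^{1-1/n}\int_{B_2}Z^{1+1/n}\Big)^{1/2}\le C\inf_{B_1}Z.$$
Let $\tau\to0$ and apply Poincaré's inequality on $D\cap B_1$. Then (iii) follows from (7) and $M(1)\le\liminf_j\sup_{D_j\cap B_1}W_j$. ∎

**Lemma 6.** *Let $D\subset B_1$ be open and convex with $|D|\ge\kappa$, and let $|\xi|=1$. Suppose that $w\in W^{1,1}(D)$, $G\in L^q(D;\mathbb R^n)$ for some $q>1$, and*
$$\int_DDA(\xi)\nabla w\cdot\nabla\varphi=\int_DG\cdot\nabla\varphi\quad\text{for all Lipschitz }\varphi.$$
*Then $\|\nabla w\|_{L^\gamma(D)}\le C(n,p,\kappa)\|G\|_{L^1(D)}$.*

*Proof.* The matrix $DA(\xi)$ is symmetric with eigenvalues $1$ and $p-1$. A linear change of variables reduces it to the identity. We may assume $\int_Dw=0$.

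For $g,\varphi$ as in (F4), the equation for $\varphi$ can be tested with $w$, because $\nabla\varphi$ is bounded. So $\int gw=\int G\cdot\nabla\varphi$, and $\|w\|_1\le C\|G\|_1$.

Let $\Phi$ be the fundamental solution of $\Delta$, and put $w_1=\operatorname{div}\Phi*(G1_D)$. Then $\|w_1\|_{L^1(D)}\le C\|G\|_1$. The Calderón–Zygmund weak type $(1,1)$ inequality gives $\|\nabla w_1\|_{L^\gamma(D)}\le C\|G\|_1$. The function $w-w_1$ is harmonic in $D$, so
$$|\nabla(w-w_1)(y)|\le C\operatorname{dist}(y,\partial D)^{-n-1}\|G\|_1.$$
Since $(n+1)\gamma<1$, this has $L^\gamma(D)$ quasinorm at most $C\|G\|_1$. ∎

## 4. Replacing the domain by a convex one

For $|\xi|=1$ put $\mathcal R(z_1,z_2)=A(z_1)-A(z_2)-DA(\xi)(z_1-z_2)$. For every $\eta>0$,
$$|\mathcal R(z_1,z_2)|\le\eta|V(z_1)-\xi|^2+C_\eta|V(z_1)-V(z_2)|^2.\tag{8}$$
To see this, write $X=|V(z_1)-\xi|$ and $Y=|V(z_1)-V(z_2)|$, and note that $V(\xi)=\xi$.

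- If $X+Y$ is small, then $z_1,z_2$ are near $\xi$, and Taylor's formula gives $|\mathcal R|\le C(X+Y)Y$.
- If $X+Y$ is large, depending on $\eta$, then $|\mathcal R|\le C(X+Y)^{2\max(1,p-1)/p}\le\frac\eta2(X+Y)^2$.
- On the remaining compact set, $\mathcal R$ is continuous and vanishes where $Y=0$, and there $X$ is bounded below. So the first term of (8) suffices for small $Y$, and the second suffices otherwise.

**Lemma 7.** *There are $\theta\in(0,\rho_0/8)$ and $\varepsilon_0>0$, depending only on $n,L$, with the following property. Let $h$ be N-harmonic in $\Omega_1$ with $1\le a(h,1)\le N$, and let $\varepsilon:=\beta(0,1)\le\varepsilon_0$. Then there are an open convex $D\subset B_{\rho_0}$ and $v\in W^{1,p}(D)$, N-harmonic in $D\cap B_{8\theta}$, such that*
$$|D\triangle\Omega_{\rho_0}|\le\varepsilon,\qquad|D\cap B_\theta|\ge\tfrac12c_0\theta^n,\qquad\int_D|\nabla v|^p\le Ca(h,1)^p,\tag{9}$$
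*with $C$ independent of $N$. Moreover, for every $\eta>0$,*
$$\int_{D\cap\Omega}|V(\nabla h)-V(\nabla v)|^2+\int_{\Omega_{\rho_0}\setminus D}(1+|\nabla h|^p)+\|\nabla h-\nabla v\|_{L^\gamma(D\cap\Omega)}\le\eta E(h,1)+C(\eta,N)\,\varepsilon.\tag{10}$$

*Proof.* By homogeneity assume $a(h,1)=1$, and write $E=E(h,1)$. Write $\langle V(\nabla h)\rangle_{\Omega_1}=\tau\xi$ with $|\xi|=1$ and $0\le\tau\le1$. Then $E=1-\tau^2$, so
$$\langle|V(\nabla h)-\xi|^2\rangle_{\Omega_1}=2-2\tau\le2E.\tag{11}$$

*Step 1: energy on small sets.* Let $H=|\nabla\tilde h|^p$, so that $\int_{B_{2\rho_0}}H\le C$. Fix $t_0=t_0(n,p,L)$ so large that:

- $\langle H\rangle_{B_\rho(y)}<t_0$ whenever $y\in B_{\rho_0}$ and $\rho_0/10\le\rho\le\rho_0$;
- $H>t_0/2$ implies $|\nabla h|\circ P>2$.

For each Lebesgue point $y\in B_{\rho_0}$ with $H(y)>t_0$, take the largest $\rho<\rho_0/10$ with $\langle H\rangle_{B_\rho(y)}=t_0$. By Vitali's lemma there are disjoint such balls $B^i$ for which the balls $5B^i$ cover these points. We have $\langle H\rangle_{10B^i}\le t_0$ and $t_0|B^i|\le2\int_{B^i\cap\{H>t_0/2\}}H$. Thus (F1) and (11) give
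$$\int_{B_{\rho_0}\cap\{H>t_0\}}H^{1+\sigma}\le C\sum_i|B^i|\le C\int_{\Omega_1\cap\{|\nabla h|>2\}}|\nabla h|^p\le CE.$$
Consequently, for measurable $S\subset B_{\rho_0}$ and $t\ge t_0$,
$$\int_S(1+H)\le(1+t)|S|+Ct^{-\sigma}E.\tag{12}$$

*Step 2: moving the equation to $D$.* Let $K$ attain $\beta(0,1)$, and let $D$ be the interior of $K\cap B_{\rho_0}$. If $\varepsilon\le c_0\rho_0^n/2$, then $|D|\ge c$, so $D$ contains a ball $B_c(z)$. Let $g_D$ be the Minkowski gauge of $D$ with centre $z$, and put
$$\mathcal I(y)=z+\frac{y-z}{g_D(y)^2}.$$
This map is an involution and fixes $\partial D$ pointwise. It sends $\overline B_{\rho_0}\setminus D$ into $\overline D$, and is bi-Lipschitz there with a constant $\ell=\ell(n,L)$. Fix $\theta$ with $8\theta(1+2\ell)<\rho_0$, and put $\varepsilon_0=c_0\theta^n/2$. The first two claims in (9) follow.

Let $\varphi$ be Lipschitz with compact support in $B_{8\theta}$. If $B_{8\theta}\subset D$, test the equation for $h$ with $\varphi$.

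Otherwise there is $y_0\in\partial D\cap B_{8\theta}$. In this case, test with the Lipschitz function equal to $\varphi$ on $D$ and to $\varphi\circ\mathcal I$ on $B_{\rho_0}\setminus D$. It has compact support in $B_{\rho_0}$, because $\mathcal I(y)\in B_{8\theta}$ implies $|y-y_0|\le16\theta\ell$. We obtain
$$\int_DA(\nabla\tilde h)\cdot\nabla\varphi=\int_{D\setminus\Omega}A(\nabla\tilde h)\cdot\nabla\varphi-\int_{\Omega_{\rho_0}\setminus D}A(\nabla h)\cdot\nabla(\varphi\circ\mathcal I).$$
In the first case the same identity holds without the last term.

After the change of variables $\mathcal I$, the right side equals $\int_DF\cdot\nabla\varphi$. The field $F$ is independent of $\varphi$ and vanishes outside
$$S=(D\triangle\Omega_{\rho_0})\cup\mathcal I(\Omega_{\rho_0}\setminus D).$$
We have $|S|\le C\varepsilon$. With $Q=\int_S(1+H)$ and $p'=p/(p-1)$, we also have $\int_D(|F|+|F|^{p'})\le CQ$.

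*Step 3: comparison.* Let $v$ minimize $\int_D\big(\frac1p|\nabla v|^p-(A(\nabla\tilde h)-F)\cdot\nabla v\big)$ over $W^{1,p}(D)$. Then
$$\int_D(A(\nabla\tilde h)-A(\nabla v))\cdot\nabla\varphi=\int_DF\cdot\nabla\varphi\qquad\text{for all }\varphi\in W^{1,p}(D).\tag{13}$$
By Step 2, $v$ is N-harmonic in $D\cap B_{8\theta}$. Test (13) with $w=\tilde h-v$. Using (4), Young's inequality, and (5) on $S\cap D$, we get
$$\int_D|V(\nabla\tilde h)-V(\nabla v)|^2\le CQ.\tag{14}$$
Since $Q\le C$, this completes (9).

By (13), Lemma 6 applies to $w$ with $G=F-\mathcal R(\nabla\tilde h,\nabla v)\in L^{\min(p,p')}$. By (11), $\int_D|V(\nabla\tilde h)-\xi|^2\le CE+CQ$. Hence (8) and (14) give, for any $\eta'>0$,
$$\|\nabla w\|_{L^\gamma(D)}\le C\eta'E+C_{\eta'}Q.$$
By (12), the left side of (10) is therefore at most $C\eta'E+C_{\eta'}\big((1+t)\varepsilon+t^{-\sigma}E\big)$. Choose $\eta'$ small and then $t$ large. ∎

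From now on $\theta$ is fixed.

## 5. Comparing two N-harmonic functions

**Lemma 8.** *Let $g,h$ be N-harmonic in $\Omega_1$, and put $w=g-h$. Suppose that*
$$\int_{\Omega_1\cap\{|w-m|<s\}}|V(\nabla g)-V(\nabla h)|^2\le\delta s\qquad\text{for all }m\in\mathbb R,\ s>0.\tag{15}$$

*(i) If $a(h,1)\le N$ and $\delta\le1$, then*
$$\int_{\Omega_\theta}|V(\nabla g)-V(\nabla h)|^2+\big\|\nabla w\,1_{\{|\nabla g|\ge1/2\}}\big\|_{L^\gamma(\Omega_\theta)}\le C(N)\,\delta.$$

*(ii) In all cases, $a(g,\theta)\le C_0\big(a(h,1)+\delta^{1/(p-1)}\big)$, where $C_0=C_0(n,p,L)\ge1$.*

*Proof.* We prove (i), allowing constants to depend on $N$. Let $m$ be a median of $\tilde w$ on $B_{2\rho_0}$. By (5) and (15), $\int_{\{|\tilde w-m|<s\}}|\nabla\tilde w|^p\le C(1+s)$. Poincaré's inequality for the truncation of $\tilde w-m$ at $\pm s$ gives
$$s^p\,|B_{2\rho_0}\cap\{|\tilde w-m|\ge s\}|\le C(1+s).$$
So $\tilde w-m$ is bounded in $L^{(p-1)/2}(B_{2\rho_0})$. Also, $\tilde h$ minus its mean is bounded in $L^p(B_{2\rho_0})$. By (F1), both $g$ and $h$ have oscillation at most $C$ on $\Omega_{\rho_0}$. Taking $s=C$ in (15) bounds the first term in (i).

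For the second term put $d(y)=\min\{\operatorname{dist}(y,\partial\Omega),\rho_0/2\}$. Let $y\in\Omega_\theta$ satisfy $|\nabla g(y)|\ge1/2$. Write $d=d(y)$, and let $B=B_\rho(y)$ with $\rho=c\,d^{1+1/\alpha}\le d/2$. If $c$ is small, (F2) gives
$$\tfrac14\le|\nabla g|+|\nabla h|\le C/d\quad\text{on }B.$$
Let $m$ now be a median of $w$ on $B$. By (4) and (15),
$$\int_{B\cap\{|w-m|<s\}}|\nabla w|^2\le C\delta s/d.$$
Poincaré's inequality gives $|B\cap\{|w-m|\ge s\}|\le C\rho^2\delta/(ds)$. With $s=\rho t$ we conclude that
$$|B\cap\{|\nabla w|>t\}|\le\frac{C\delta}d\Big(\frac{\rho^2}s+\frac s{t^2}\Big)\le\frac{C\delta}t\qquad(t>0).$$
Since $\gamma<1$ and $n\gamma(1+1/\alpha)=(1+\alpha)/4$, it follows that
$$\int_B|\nabla w|^\gamma\le C\delta^\gamma|B|^{1-\gamma}\le C\delta^\gamma\int_{\frac15B}d(z)^{-(1+\alpha)/4}\,dz.$$
Cover $\Omega_\theta\cap\{|\nabla g|\ge1/2\}$ by such balls $B$ with the balls $\frac15B$ disjoint. As $\int_{\Omega_{\rho_0}}d^{-(1+\alpha)/4}\le C$, summation proves (i).

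For (ii), divide $g$ and $h$ by any $\Lambda>a(h,1)+\delta^{1/(p-1)}$. This replaces $\delta$ by $\delta\Lambda^{1-p}\le1$. Now apply (i) with $N=1$. ∎

## 6. Proof of Theorem 1

Return to the bounded domain $\Omega$ and take $x=0$. In $B_R$ the domain is an epigraph, so the preceding lemmas apply at all smaller scales. We may assume that the right side of (2) is finite.

### 6.1. Replacements

Let $r_k=\theta^kR/2$ for $k\geq0$. Let $X_r$ be the closure in $W^{1,p}(\Omega)$ of the restrictions of functions in $C_c^\infty(B_r)$. Poincaré's inequality holds in $X_r$ for $r\le R$, by integration along vertical lines.

For $k\ge1$, let $h_k$ minimize $\int_\Omega|\nabla h|^p$ over $u+X_{r_{k-1}}$. It is N-harmonic in $\Omega_{r_{k-1}}$. Put $\mu_k=|\mu|(B_{r_{k-1}})$. Also put $h_0=0$ and $\mu_0=|\mu|(\overline\Omega)$.

We claim that $G_k=A(\nabla u)-A(\nabla h_k)$ satisfies
$$\Big|\int_\Omega G_k\cdot\nabla\varphi\Big|\le2\mu_k\|\varphi\|_\infty\qquad\text{for all }\varphi\in W^{1,p}(\Omega)\cap L^\infty.\tag{16}$$
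For $k=0$ this follows from (1) by density and truncation. For $k\ge1$, the same argument gives (16) with constant $\mu_k$ for bounded $\varphi\in X_{r_{k-1}}$. Testing with truncations of $w=u-h_k$ yields
$$\int_{\{|w|<s\}}G_k\cdot\nabla w\le s\mu_k,$$
and the integrand is nonnegative. For general $\varphi$, test with $\varphi\min(|w|/s,1)\in X_{r_{k-1}}$ to get
$$\Big|\int_\Omega\min(|w|/s,1)\,G_k\cdot\nabla\varphi\Big|\le2\mu_k\|\varphi\|_\infty.$$
Let $s\to0$. Since $G_k=0$ a.e. on $\{w=0\}$, we obtain (16).

Apply (16) for $k$ and $k+1$ to the truncation of $h_{k+1}-h_k-m$ at $\pm s$. By (4), the pair $g=h_{k+1}$, $h=h_k$, rescaled from $\Omega_{r_k}$, satisfies (15) with
$$\delta_k=C\mu_kr_k^{1-n}.$$
Write $a_k=a(h_k,r_k)$, $E_k=E(h_k,r_k)$ and $\varepsilon_k=\beta(0,r_k)$. Lemma 8(ii) gives
$$a_{k+1}\le C_0\big(a_k+\delta_k^{1/(p-1)}\big).\tag{17}$$
The functions $r^n\beta(0,r)$ and $|\mu|(B_r)$ are nondecreasing in $r$. Therefore
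$$\sum_{k\ge1}\varepsilon_k\le CJ_R(0),\qquad\sum_{k\ge1}\delta_k\le C\int_0^R\frac{|\mu|(B_r)}{r^n}\,dr.\tag{18}$$

### 6.2. Scales with small total error

**Lemma 9.** *There are $N\ge1$ and $\varepsilon_1\in(0,1)$, depending only on $n,p,L$, with the following property. If $\Lambda>0$, $1\le j<l$, $a_j\le\Lambda$ and*
$$\sum_{k=j}^{l-1}(\varepsilon_k+\Lambda^{1-p}\delta_k)\le\varepsilon_1,$$
*then $a_l\le N\Lambda$.*

*Proof.* By homogeneity take $\Lambda=1$. We will choose first $N\ge2C_0$, then $\eta$, and then $\varepsilon_1\le\varepsilon_0$. Constants $C_*$ may depend on $N$, but not on $\eta,\varepsilon_1,j,l$.

Suppose that $a_l>N$. Decreasing $l$ and then increasing $j$, we may assume
$$a_j\le1,\qquad 1<a_k\le N\quad(j<k<l),\qquad a_l>N.$$
By (17), $a_{j+1}\le2C_0$, so $l\ge j+2$.

For $j<k<l$, apply Lemma 7 to $h_k$ at scale $r_k$. This gives $D_k$ and $v_k$, and Lemma 5 applies to $v_k$ at scale $r_{k+1}$. Put
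$$M_k=\sup_{D_k\cap B_{4r_{k+1}}}|\nabla v_k|^p,\qquad m_k=\sup_{D_k\cap B_{r_{k+1}}}|\nabla v_k|^p,\qquad e_k=\eta E_k+C(\eta,N)\varepsilon_k+\delta_k,$$
where $C(\eta,N)\ge1$ is the constant in (10). By Lemma 5(i) and (9),
$$m_k\le M_k\le\sup_{D_k\cap B_{5r_{k+1}}}|\nabla v_k|^p\le C_1a_k^p,\tag{19}$$
with $C_1$ independent of $N$. **Fix $N\geq 2C_0$ with $N^p>2\big(C_1(2C_0)^p+1\big)$.** Since $E_k\le N^p$, all the $e_k$ can be made uniformly small by choosing $\eta$ and then $\varepsilon_1$.

By (10) and Lemma 8(i),
$$\int_{\Omega_{r_{k+1}}\cap D_k}|V(\nabla h_{k+1})-V(\nabla v_k)|^2+\int_{\Omega_{r_{k+1}}\setminus D_k}(1+|\nabla h_{k+1}|^p)\le C_*e_kr_{k+1}^n.\tag{20}$$
Hence $a_{k+1}^{p/2}\le m_k^{1/2}+(C_*e_k)^{1/2}$. Since $a_{k+1}>1$, for small $e_k$ we get
$$1<a_{k+1}^p\le2m_k\qquad(j<k<l).\tag{21}$$

Let $\zeta$ be the mean of $V(\nabla v_k)$ over $D_k\cap B_{r_{k+1}}$. It satisfies $|\zeta|\le C_*$. Using $\zeta$ in the definition of $E_{k+1}$, we obtain from (20) and Lemma 5(iii)
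$$E_{k+1}\le C_*(M_k-m_k)+C_*e_k.\tag{22}$$

Next we show that
$$M_{k+1}\le m_k+C_*(e_k+e_{k+1})\qquad(j<k<l-1).\tag{23}$$
Apply Lemma 5(ii) to $v_{k+1}$ with $\lambda=m_k$. We must bound $\langle Y^\gamma\rangle_U^{1/\gamma}$, where
$$Y=(|\nabla v_{k+1}|^p-m_k)_+,\qquad U=D_{k+1}\cap B_{5r_{k+2}}\subset B_{r_{k+1}}.$$
By (19), $|\nabla v_{k+1}|\le C_*$ on $U$. By (9), the set $U\setminus(\Omega\cap D_k)$ has relative measure at most $C(\varepsilon_k+\varepsilon_{k+1})$ in $U$. Its contribution is at most $C_*(\varepsilon_k+\varepsilon_{k+1})^{1/\gamma}\le C_*(e_k+e_{k+1})$.

On $U\cap\Omega\cap D_k$ we have $|\nabla v_k|\le m_k^{1/p}$, and $m_k^{1/p}\ge1/2$ by (21). So on this set
$$Y\le C_*\big(|\nabla v_{k+1}|-m_k^{1/p}\big)_+\le C_*\Big(|\nabla v_{k+1}-\nabla h_{k+1}|+|\nabla h_{k+1}-\nabla h_k|\,1_{\{|\nabla h_{k+1}|\ge1/2\}}+|\nabla h_k-\nabla v_k|\Big).$$
By (10) and Lemma 8(i), the three terms contribute at most $C_*e_{k+1}$, $C_*\delta_k$ and $C_*e_k$. This proves (23).

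Let $\Sigma=\sum_{j<k<l}e_k$ and $T=\sum_{j<k<l}(M_k-m_k)\ge0$. Summing (23) gives
$$m_{l-1}+T\le M_{j+1}+C_*\Sigma\le C_1(2C_0)^p+C_*\Sigma.\tag{24}$$
Summing (22), and using (24) and $E_{j+1}\le N^p$, gives $\sum_{j<k<l}E_k\le C_*(1+\Sigma)$. Therefore
$$\Sigma\le\eta\,C_*(1+\Sigma)+C(\eta,N)\,\varepsilon_1.$$
Choose $\eta$ and then $\varepsilon_1$ so small that the last term in (24) is at most $1$. By (21),
$$a_l^p\le2m_{l-1}\le2\big(C_1(2C_0)^p+1\big)<N^p.$$
This is a contradiction. ∎

### 6.3. Conclusion

Take any
$$\Lambda_0>a_1+\Big(\frac2{\varepsilon_1}\sum_{k\ge1}\delta_k\Big)^{1/(p-1)},$$
and put $\Lambda_i=(C_0(N+1))^i\Lambda_0$. Let $j_0=1$. Let $j_{i+1}$ be the least $l>j_i$ with $\sum_{k=j_i}^{l-1}\varepsilon_k>\varepsilon_1/2$, or $\infty$ if there is none. By (18), at most $CJ_R(0)$ of the indices $j_1,j_2,\dots$ are finite.

If $a_{j_i}\le\Lambda_i$, Lemma 9 gives $a_l\le N\Lambda_i$ for $j_i\le l<j_{i+1}$. If $j_{i+1}$ is finite, (17) then gives $a_{j_{i+1}}\le\Lambda_{i+1}$. By induction,
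$$\sup_{k\ge1}a_k^{p-1}\le Ce^{CJ_R(0)}\Big(a_1^{p-1}+\int_0^R\frac{|\mu|(B_r)}{r^n}\,dr\Big).\tag{25}$$

Since $a_0=0$, (17) gives $a_1^{p-1}\le C|\mu|(\overline\Omega)R^{1-n}$. Alternatively, the minimality of $h_1$ gives $a_1^p\le C\langle|\nabla u|^p\rangle_{\Omega_R}$. This alternative does not involve $h_0$, so it uses (1) only in $B_R$.

It remains to show that $a_k\to|z|$, where $z=\nabla u(0)$. For large $k$ the ball $B=B_{r_{k-1}}$ lies in $\Omega$, and $u-h_k\in W_0^{1,p}(B)$. Hence
$$c\,\langle|V(\nabla h_k)-V(z)|^2\rangle_B\le\big\langle(A(\nabla h_k)-A(z))\cdot(\nabla u-z)\big\rangle_B.$$
The right side tends to zero by Hölder's inequality, because $\langle|\nabla h_k|^p\rangle_B\le\langle|\nabla u|^p\rangle_B$ and $0$ is an $L^p$-Lebesgue point. Thus $a_k\to|z|$, and (25) proves Theorem 1. ∎

## 7. Examples and sharpness

**Proof of Proposition 3.** We have $\beta\le|B_1|$, and $\beta(x,r)=0$ when $B_r(x)\subset\Omega$. So it suffices to consider small $r$ and points $x$ near the boundary.

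(a) Take $x=0$ and graph coordinates, and let $r'=(L+3)r$. By (3), the convex set
$$K=\{z:(z-y)\cdot\nu_y\le r'\omega(r')\text{ for all }y\in\partial\Omega\cap\overline B_{(L+2)r}\}$$
contains $\Omega_r$. Near each such $y$, the domain contains the cone $y+\{z_n>L|z'|\}$. Since $\omega(0+)=0$, condition (3) forces the last component of $\nu_y$ to be at most $-c(L)$.

For $z\in(K\cap B_r)\setminus\Omega$, the point $y=(z',\Gamma(z'))$ lies in $\overline B_{(L+2)r}$. Therefore $0\le\Gamma(z')-z_n\le Cr'\omega(r')$. Integrating in $z'$ gives
$$\beta(x,r)\le C\omega((L+3)r).\tag{26}$$

(b) Let $K$ be the epigraph of $\Gamma_1+\lambda$, where $\lambda$ is affine and $\lambda,\nabla\lambda$ have the same means on $B'_r(x')$ as $\Gamma_2,\nabla\Gamma_2$. By Poincaré's inequality,
$$\beta(x,r)\le r^{-n}\int_{B'_r(x')}|\Gamma_2-\lambda|\le C\langle|\nabla\Gamma_2-\nabla\lambda|\rangle_{B'_r(x')}.$$
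If $n\ge3$, a second use of Poincaré's inequality bounds the Dini integral by
$$C\int|\nabla^2\Gamma_2(y')|\,|x'-y'|^{2-n}\,dy'\le C\|\nabla^2\Gamma_2\|_{L^{n-1,1}}.$$

(c) An intersection of convex sets is convex. So the defect of an intersection is at most the sum of the defects. ∎

**Proof of Proposition 4.** It suffices to treat $n=2$. In higher dimensions, take the product with a cube and a solution independent of the new variables.

(a) We adapt the classical non-Dini obstruction for the Dirichlet problem. Let $\Gamma(t)=-\int_0^{|t|}\omega$. Let $\Omega$ be a bounded simply connected $C^{1,\omega}$ domain that coincides with $\{x_2>\Gamma(x_1)\}$ near $0$. Then (3) holds with $C\omega$. Estimate (26), whose proof used only $\omega(0+)=0$, gives $\beta\le C\omega$.

Let $\Psi$ be a conformal map of $\Omega$ onto the unit disc, extended continuously to the boundary, with $\Psi(0)=1$. Put $\mathcal G=-\log|\Psi|$. Since $\Gamma$ is concave, boundary points near $0$ have interior tangent discs of a fixed radius. Hopf's barrier gives $\mathcal G\ge c\operatorname{dist}(\cdot,\partial\Omega)$ near $0$. Thus $\mathcal G(t,0)\ge c|t|\omega(|t|)$ for small $|t|$.

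Poisson's formula in a small upper half-disc now gives, for some $t_1>0$,
$$\frac{\mathcal G(0,s)}s\ge c\int_0^{t_1}\frac{t\,\omega(t)}{t^2+s^2}\,dt\to\infty\qquad(s\downarrow0).$$
Since $\mathcal G(0,0)=0$, the derivative $\Psi'$ is unbounded near $0$.

On the disc let $U(w)=\chi(|w|)\operatorname{Im}(w-1/w)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ near $1$. Then $U$ has zero Neumann data, $\Delta U$ has compact support, and $|\nabla U(1)|=2$. By conformal invariance, $u=U\circ\Psi\in W^{1,2}(\Omega)$ solves the Neumann problem with
$$f=-|\Psi'|^2(\Delta U)\circ\Psi\in C_c^\infty(\Omega).$$
Its gradient has length $|\Psi'|\,|\nabla U|\circ\Psi$, which is unbounded.

(b) In the sector $\{0<r<1,\ 0<\vartheta<3\pi/2\}$ take $u=(1-\chi(r))\,r^{2/3}\cos(2\vartheta/3)$. It solves the Neumann problem with bounded $f$, so the parenthesis in (2) is bounded. On the bisector near $0$ we have $\beta(x,r)=0$ for $r<|x|$. Hence $J_R(x)\le C\log(1/|x|)$ there, whereas $|\nabla u(x)|=\frac23|x|^{-1/3}$. ∎
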